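\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathcal C}
\newcommand{\w}{\wedge}
\newcommand{\bw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\chr}{char}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{data}[theorem]{Data}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title[Gorenstein algebras of socle degree three]{Artinian Gorenstein algebras of socle degree three and embedding dimension at most six over an arbitrary field.}
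\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kk$ be a field and $A=P/I$ be a standard graded Artinian Gorenstein $\kk$-algebra of socle degree three and embedding dimension $n$. El Khoury and Kustin showed that three Betti tables occur when $n=4$. We find all of the Betti tables when $n=5$ and $n=6$, in every characteristic. There are eight tables for $n=5$. There are twenty for $n=6$, or nineteen in characteristic two.

For every $n\ge6$, if $I$ is generated by quadrics and $A$ has the weak Lefschetz property, we prove that either $A$ is a hypersurface section and $\beta_{2,4}=\binom n2-1$, or $\beta_{2,4}\le\binom{n-2}2+3$. This bound is sharp.

The proofs use a curvature tensor attached to a weak Lefschetz element, together with a classification, for $n\le 6$, of the algebras which have no such element.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

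Fix a field $\kk$, a vector space $V$ of dimension $n\ge4$, and the polynomial ring $P=\Sym_\bullet V$. Let $A=P/I$ be a standard graded Artinian Gorenstein algebra of embedding dimension $n$ and socle degree three, with graded Betti numbers $\beta_{i,j}$ over $P$. Put
$$a=\beta_{1,3}\quad\text{and}\quad b=\beta_{2,4}.$$
The ideal $I$ is minimally generated by $\binom n2$ quadrics and $a$ cubics. When $n\le6$, the pair $(a,b)$ determines the whole Betti table; see \ref{table}.

El Khoury and Kustin \cite{EK} settle the case $n=4$ over every field. They write down the minimal resolution and find that the rank of a symmetric $3\times3$ matrix $\mathrm{SM}$ selects one of three Betti tables. They also show that $A$ is a hypersurface section when $a=0$. In characteristic zero the three tables are due to Macias Marques, Veliche, and Weyman \cite{MVW} and to Abdallah and Schenck \cite{AS}.

As far as we know, only part of the answer was available for $n=5$ and $n=6$. Schreyer \cite{S} found the tables which come from smooth canonical curves of genus $n+2$, including the special behavior of genus seven in characteristic two. For $n=5$ in characteristic zero, Ranestad and Schreyer \cite{RS} note that $b=0$ for a general Macaulay inverse system and that $b\ge3$ for a sum of seven cubes. Ottaviani \cite{O} proves that the determinant of the Koszul map which computes $b$ is the cube of the equation of the sums of seven cubes. The number $a$ is related to direct sum decompositions in \cite{BBKT}, and the tables of connected sums and of full Perazzo algebras are computed in \cite{Al} and \cite{MP}.

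\begin{theorem}\label{main}
If $4\le n\le6$, then the pair $(a,b)$ appears in the following list. If $\kk$ is infinite, then every pair in the list occurs.
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|}\hline
n&a&b\text{ if }\chr\kk\ne2&b\text{ if }\chr\kk=2\\\hline\hline
4&0&5&5\\ &1&6&6\\ &3&8&8\\\hline
5&0&0,3,5,6,9&1,3,5,7,9\\ &1&9&9\\ &2&11&11\\ &4&15&15\\\hline
6&0&0,1,\dots,9,\ 14&0,1,\dots,9,\ 14\\ &1&5,8,10,11,12,14&6,8,10,12,14\\ &2&15&15\\ &3&18&18\\ &5&24&24\\\hline
\end{array}$$
\end{theorem}

\begin{corollary}
The ideal $I$ has $10$, $11$, $12$, or $14$ minimal generators if $n=5$. It has $15$, $16$, $17$, $18$, or $20$ if $n=6$.
\end{corollary}

By Artinian reduction, the same list governs standard graded Gorenstein rings of any dimension with $h$-vector $(1,n,n,1)$. Our second result carries the hypersurface section theorem of \cite{EK} to all embedding dimensions.

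\begin{theorem}\label{gap}
Suppose that $I$ is generated by quadrics. If $n\ge7$, suppose also that $A\otimes_\kk\overline\kk$ has a weak Lefschetz element. Then exactly one of the following statements holds.
\begin{enumerate}[\rm(a)]
\item $I=J+(f)$, where $J$ is a homogeneous Gorenstein ideal of grade $n-1$ and $f$ is a quadric which is regular on $P/J$. In this case $b=\binom n2-1$.
\item Either $n=5$ and $b\le7$, or $n\ge6$ and $b\le\binom{n-2}2+3$.
\end{enumerate}
The last bound is attained for every $n\ge6$ over every field.
\end{theorem}

We do not know whether the Lefschetz hypothesis is needed for $n\ge7$. Unlike \cite{EK}, we do not list the matrices of the resolutions.

The idea of working from a weak Lefschetz element is taken from \cite{EK}. Such an element makes $V$ into a commutative, nonassociative algebra. The associator is an algebraic curvature tensor $R$, whose matrix is $\mathrm{SM}$ when $n=4$. We show that $R$ determines the Betti table for every $n$. When $n=5$ and $\chr\kk\neq2$, the number $b$ is read from the Jordan form of a $6\times6$ matrix $T$. The algebras with no weak Lefschetz element are treated separately in Section~\ref{noWLP}.

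Similar linear algebra occurs in differential geometry. Amari and Armstrong \cite{AA} found, by computer, a cubic identity for the curvature of four-dimensional Hessian metrics; compare Lemma~\ref{e3}. The space $\C(R)$ below is a metric-free version of the compatible tensors of \cite{MM}. Real curvature tensors whose values have rank two are studied in \cite{GLS}; compare Proposition~\ref{flag}. None of these results is used here.

\section{Notation, conventions, and elementary results.}

\begin{data}\label{data}
Let $\Phi\in D_3V^*$ be a Macaulay inverse system for $A$, viewed as a symmetric trilinear form on $V$. Thus $I=\ann\Phi$, and $\Phi_v=\Phi(v,-,-)$ is nonzero for $v\ne0$. Identify $A_1$ with $V$ and $A_2$ with $V^*$, so that the product in $A$ of $u,v\in V$ is $\Phi(u,v,-)$.
\end{data}

An element $x\in V$ is a weak Lefschetz element exactly when $\Phi_x$ is nondegenerate. Betti numbers do not change under field extension, and they are upper semicontinuous in $\Phi$. We take $\kk$ to be algebraically closed in Sections \ref{secR} through \ref{secT}.

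The letters $u_i$ and $X_i$ denote dual bases. A divided monomial such as $X_1^{(2)}X_2$ takes the value $1$ on $(u_1,u_1,u_2)$ and its permutations, and $0$ on all other triples of basis vectors. If $h$ is a bilinear form, then $h_u=h(u,-)$.

\begin{chunk}\label{table}
Gorenstein duality gives $\beta_{i,j}=\beta_{n-i,n+3-j}$. Apart from $\beta_{0,0}=\beta_{n,n+3}=1$, the Betti table consists of the linear strand $(\beta_{1,2},\dots,\beta_{n-1,n})$ and its reverse $(\beta_{1,3},\dots,\beta_{n-1,n+1})$. The Hilbert function $(1,n,n,1)$ shows that, for $n=4,5,6$, the linear strand is
$$(6,\ 5+a,\ a),\qquad(10,\ 16+a,\ b,\ a),\qquad(15,\ 35+a,\ 21+b,\ b,\ a).$$
\end{chunk}

\begin{chunk}\label{koszul}
The Koszul complex is self-dual. So, for $1\le j\le n-1$, the number $\beta_{j,j+2}=\beta_{n-j,n-j+1}$ is the dimension of the homology of
$$\bw^{j-1}V^*\otimes A_0\xrightarrow{\ d\ }\bw^jV^*\otimes A_1\xrightarrow{\ d\ }\bw^{j+1}V^*\otimes A_2,\qquad d=\sum_iX_i\otimes u_i.$$
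Let $z^j$ be the dimension of the cycles in the middle term. Then $z^1=a+1$ and $z^2=b+n$.
\end{chunk}

The next statement is a small part of the results of \cite{Al}. The summands may have any positive number of variables.

\begin{observation}\label{sum}
\begin{enumerate}[\rm(a)]
\item Adding the cube of a new variable to a form in $n\ge3$ variables changes $(a,b)$ to $(a+1,a+b+n)$.
\item The sum of $X_1X_2X_3$ and a binary form in new variables has $(a,b)=(2,11)$.
\item A sum of two ternary forms in separate variables has $(a,b)=(1,12)$, $(3,18)$, or $(5,24)$. The first case occurs for $X_1X_2X_3+X_4X_5X_6$.
\end{enumerate}
\end{observation}

\begin{proof}
Suppose that $V=V_1\oplus V_2$, with $V_1V_2=0$ and $\dim V_i=n_i$. Then $d$ acts separately on the $V_1$-valued and $V_2$-valued cochains. Hence
$$z^1=z^1_1+z^1_2\quad\text{and}\quad z^2=z^2_1+z^2_2+n_2z_1^1+n_1z^1_2.$$
The pair $(z^1,z^2)$ is $(1,0)$ in one variable and $(2,2)$ in two variables. In three variables, the ideal has three or five generators by \cite{BE}, and the pair is $(1,6)$ or $(3,6)$. It is $(1,6)$ for $X_1X_2X_3$.
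\end{proof}

\begin{definition}
A \emph{curvature tensor} on a vector space $U$ of dimension $m$ is a symmetric bilinear form $R(u,v;y,z)=R(u\w v,y\w z)$ on $\bw^2U$ whose cyclic sum over $u,v,y$ is zero. Write $R(u,v)$ for the $2$-form $R(u,v;-,-)$. The \emph{support} of $R$ is the span of these $2$-forms, and its dimension is the \emph{rank} of $R$. For $\nu\in\End U$, put
$$\rho_R(\nu)(u,v,w;z)=R(u,v;\nu w,z)+R(v,w;\nu u,z)+R(w,u;\nu v,z).$$
Define
$$N(R)=\{u\in U\mid R(u,U)=0\}\quad\text{and}\quad\C(R)=\ker\rho_R.$$
The space $\C(R)$ contains the identity. A symmetric form $h$ on $U$ gives the curvature tensor $h\w h$, with $(h\w h)(u,v)=h_u\w h_v$.
\end{definition}

\begin{observation}\label{null}
Let $\bar R$ be the tensor induced by $R$ on $\bar U=U/N(R)$. Then $N(\bar R)=0$, $\dim\bar U\ne1$, and
$$\dim\C(R)=m\dim N(R)+\dim\C(\bar R).$$
Moreover, $\dim\C(\bar R)$ is $4$ if $\dim\bar U=2$, and $6$ if $\dim\bar U=3$.
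\end{observation}

\begin{proof}
Taking $w\in N(R)$ shows that every $\nu\in\C(R)$ preserves $N(R)$. An endomorphism which preserves $N(R)$ is in $\C(R)$ exactly when it induces an element of $\C(\bar R)$. This gives the formula. If $\dim\bar U=2$, then $\rho_{\bar R}=0$. If $\dim\bar U=3$, then $\rho_{\bar R}$ maps onto $\bw^3\bar U^*\otimes\bar U^*$, because a vector $z$ which is annihilated by the image lies in $N(\bar R)$.
\end{proof}

\section{The curvature tensor of a weak Lefschetz element.}\label{secR}

\begin{data}\label{L}
Adopt Data~\ref{data}, and let $x$ be a weak Lefschetz element. Put $g=\Phi_x$, $U=V/\kk x$, and $m=n-1$. Define $u\circ v\in V$ by $x(u\circ v)=uv$ in $A$, and let $L_u$ be the map $v\mapsto u\circ v$. The product $\circ$ is commutative with unit $x$, and $g(u\circ v,y)=\Phi(u,v,y)$. Define
$$R(u,v;y,z)=g(u\circ y,v\circ z)-g(u\circ z,v\circ y)=-g([L_u,L_v]y,z).$$
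This form vanishes when one argument is $x$, and it is a curvature tensor on $U$. We regard forms on $U$ as forms on $V$.
\end{data}

\begin{theorem}\label{betti}
Adopt Data~{\rm\ref{L}}. For $1\le j\le n-1$, define $\rho_j:\bw^{j-1}U^*\otimes U\to\bw^{j+1}U^*\otimes U^*$ by
$$\rho_j(\theta\otimes y)=\sum_{i<l}X_i\w X_l\w\theta\otimes R(u_i,u_l;y,-).$$
Then $\beta_{j,j+2}=\dim\ker\rho_j-\binom m{j-2}$. In particular, $R$ determines the Betti table of $A$, and
$$a=\dim N(R),\qquad b=\dim\C(R)-1.$$
\end{theorem}

\begin{proof}
Choose a basis $u_0=x,u_1,\dots,u_m$ of $V$, and identify $A_2$ with $V$ by means of $x$. The second map of \ref{koszul} becomes $X_0+d'$, where $d'=\sum_{i\ge1}X_i\otimes L_{u_i}$. Write a cochain as $\mu+X_0\w\nu$, with $\mu$ and $\nu$ free of $X_0$. It is a cycle exactly when $\mu=d'\nu$ and $d'\mu=0$. So the cycles correspond to the elements $\nu\in\bw^{j-1}U^*\otimes V$ which are killed by
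$$d'^2=\sum_{i<l}X_i\w X_l\otimes[L_{u_i},L_{u_l}].$$
The boundaries correspond to the sums $\theta\otimes x+\sum_{i\ge1}X_i\w\theta'\otimes u_i$, with $\theta\in\bw^{j-1}U^*$ and $\theta'\in\bw^{j-2}U^*$. Factor out the terms $\theta\otimes x$. The homology is then $\ker\rho_j$ modulo a copy of $\bw^{j-2}U^*$.
\end{proof}

\begin{observation}\label{ideal}
Adopt Data~{\rm\ref{L}}.
\begin{enumerate}[\rm(a)]
\item For all $u,v,w,y\in V$,
\begin{equation}\label{B}
R(u,v;w\circ y,y)+R(v,w;u\circ y,y)+R(w,u;v\circ y,y)=0.
\end{equation}
\item Every two-dimensional ideal $M$ of $(V,\circ)$ contains a one-dimensional ideal $\kk w$. The image of $w$ in $U$ is a nonzero element of $N(R)$.
\end{enumerate}
\end{observation}

\begin{proof}
(a) The first term is $\Phi(u,v\circ y,w\circ y)-\Phi(v,w\circ y,u\circ y)$, so the sum telescopes.

(b) The forms $\Phi_w$, for $w\in M$, give a pencil on the plane $V/M^\perp$. A degenerate member has rank one, and then $w\circ V=\kk w$. Every $L_u$ acts on $w$ by a scalar, so $[L_u,L_v]w=0$. Clearly $w\notin\kk x$.
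\end{proof}

\section{The case when $N(R)$ is zero.}

\begin{proposition}\label{flag}
Let $R$ be a curvature tensor on $U$ with $m\ge3$ and $N(R)=0$. Then $\dim\C(R)\le\binom{m+1}2$, and one of the following statements holds.
\begin{enumerate}[\rm(I)]
\item $R=h\w h$ for a nondegenerate symmetric form $h$.
\item $R(y,z)=\lambda\w(\lambda(y)\tau_z-\lambda(z)\tau_y)$, where $\lambda$ is a nonzero linear form and $\tau$ is a symmetric form which is nondegenerate on $\ker\lambda$.
\item Either $m=4$ and $\dim\C(R)\le8$, or $m\ge5$ and $\dim\C(R)\le\binom{m-1}2+4$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a subspace $Y\subseteq U$ and a vector $y\in U$, put
$$K(Y)=\{z\mid R(Y,Y;z,U)=0\}\quad\text{and}\quad K_y=\{z\mid R(y,U;z,U)=0\}.$$
Let $y_1,\dots,y_m$ be a general basis, $Y_j=\langle y_1,\dots,y_j\rangle$, and $k_j=\dim K(Y_j)$. Then $c=m-k_2$ is the rank of a general $2$-form $R(y,v)$. It is even and positive.

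\emph{Step 1. If $2\le j<m$ and $k_j>0$, then $k_{j+1}<k_j$. If $k_2>0$, then $K_{y_1}\subsetneq K(Y_2)$.}
If the first claim fails, then $K(\langle v_1,\dots,v_j\rangle)=K(\langle v_2,\dots,v_{j+1}\rangle)$ for general vectors $v_i$. If the second fails, then the same equality holds with $j=2$, since both sides equal $K_{v_2}$. Repeat the equality $j$ times to see that $K(Y)$ does not depend on the general $j$-plane $Y$. It is therefore contained in $N(R)=0$, which is a contradiction.

\emph{Step 2. The bounds.}
Let $\C_j=\{\nu\in\C(R)\mid\nu Y_j=0\}$ and $d_j=\dim\C_j/\C_{j+1}$. Evaluation at $y_{j+1}$ shows that $d_j\le m$. If $j\ge2$ and $\nu\in\C_j$, then $R(u,v;\nu w,z)=0$ for $u,v\in Y_j$. Hence $d_j\le k_j$. If $\nu\in\C_1$, then $R(y_1,y_2;\nu w,z)=R(y_1,w;\nu y_2,z)$. Hence
\begin{equation}\label{d1}
R(y_1,U;\nu y_2,z)=0\quad\text{for all }z\in K(Y_2).
\end{equation}
When $k_2>0$, Step 1 shows that this is a nontrivial condition on $\nu y_2$. We conclude that
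$$\dim\C(R)\le2m-1+\tbinom{k_2+1}2\ \text{ if }k_2>0,\qquad\dim\C(R)\le2m\ \text{ if }k_2=0.$$
If $c=2$, the bound is $\binom{m+1}2$. If $c\ge4$, it gives (III); note that $k_2=0$ forces $m$ to be even.

\emph{Step 3. The case $c=2$.}
If the support of $R$ lies in $\lambda\w U^*$, then $R$ has the form (II), and $\tau$ is nondegenerate on $\ker\lambda$ because $N(R)=0$. If $m=3$, then $R$ has rank three or two, and these cases are (I) and (II).

Let $m\ge4$. For general $y$, the space $R(y,U)$ consists of decomposable $2$-forms, and it has dimension at least two by Step 1. Such a space either is $\bw^2\Lambda_y$ for a three-dimensional $\Lambda_y\subseteq U^*$, or has a common linear factor $\lambda_y$ which is unique up to a scalar.

Consider the first case, with $y,v,w$ general. The independent forms $R(w,y)$ and $R(w,v)$ show that $\Lambda_w\subseteq\Lambda_y+\Lambda_v$. The form $R(y,v)$ shows that $\dim(\Lambda_y\cap\Lambda_v)\ge2$. Since $N(R)=0$, we have $U^*=\Lambda_y+\Lambda_v$ and $m=4$. Moreover, $K(Y_3)\subseteq K_{y_1}\cap K_{y_2}=0$. Choose $z\in K(Y_2)\setminus K_{y_1}$. By \eqref{d1}, $\nu y_2\in\kk z+K_{y_1}$, so $d_1\le2$. Thus $\dim\C(R)\le4+2+2+0$, and (III) holds.

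In the second case, take $y\mapsto\lambda_y$ to be a homogeneous polynomial map with relatively prime coordinates. If it is constant, then (II) holds. Otherwise, $R(y,v)=e(y,v)\,\lambda_y\w\lambda_v$ for a rational function $e$. The forms $\lambda_v$ span $U^*$ because $N(R)=0$. So $R(y,U)=\lambda_y\w U^*$, and the image of $v\mapsto[\lambda_v]$ has dimension at least $m-2\ge2$. The general fiber of this map and its base locus therefore have codimension at least two. It follows that the coordinates of $\lambda_y\w\lambda_v$ are relatively prime, and so $e$ is a polynomial. Comparison of degrees shows that $e$ is constant and $\lambda_y$ is linear in $y$.

Thus $R(y,v)=h_y\w h_v$ for a nondegenerate bilinear form $h$. The symmetry of $R$ gives $h^{\rm T}=\pm h$. If $h$ is skew and $\chr\kk\ne2$, then the cyclic sum of $R$ is a nonzero multiple of the exterior square of the $2$-form $h$. This is impossible, so (I) holds.
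\end{proof}

\begin{proposition}\label{hyp}
Adopt Data~{\rm\ref{L}}, and suppose that $R$ has the form {\rm(I)} or {\rm(II)}. Then there is a hyperplane $J_2\subset I_2$ such that the kernel of $V\otimes I_2\to P_3$ lies in $V\otimes J_2$.
\end{proposition}

\begin{proof}
The quadrics $q(u,v)=uv-x(u\circ v)\in P_2$ identify $\Sym_2U$ with $I_2$. The element
$$s(u,v,y)=u\otimes q(v,y)-v\otimes q(u,y)+x\otimes\big(q(u,v\circ y)-q(v,u\circ y)\big)$$
of $V\otimes I_2$ maps to $-x^2[L_u,L_v]y$ in $P_3$.

Let $\sigma$ be in the kernel. Reduce modulo $x$ and use the Koszul complex of $U$ to write $\sigma=\sum_is(v_i,w_i,y_i)+x\otimes f$. Then $f=x\sum_i[L_{v_i},L_{w_i}]y_i$ lies in $I$. As $x$ is a weak Lefschetz element, $f=0$ and
\begin{equation}\label{kill}
\sum_iR(v_i,w_i;y_i,z)=0\quad\text{for all }z.
\end{equation}

In case (II), put $h=\lambda\otimes\lambda$. In both cases $h$ is a nonzero functional on $\Sym_2U=I_2$. We show that its kernel $J_2$ has the required property. Fix $\varphi\in V^*$. Then $(\varphi\otimes h)s(u,v,y)=\Psi_y(u,v)$, where
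$$\Psi_y=\varphi\w h_y+\varphi(x)\gamma_y\quad\text{and}\quad\gamma_y(u,v)=h(u,v\circ y)-h(v,u\circ y).$$
Observe that $\Psi_y(x,-)=0$. By \eqref{kill}, it suffices to find $z$ with $\Psi_y=R(y,z)$ for all $y$.

In case (I), identity \eqref{B} says that $h_y\w\gamma_y=0$ for all $y$. The coordinates of $h_y$ generate an ideal of grade $m\ge3$ in the polynomial functions of $y$. Exactness of the Koszul complex gives $\gamma_y=h_y\w\alpha$ for a fixed $\alpha\in V^*$. Hence $\Psi_y=h_y\w(\varphi(x)\alpha-\varphi)$. The second factor vanishes at $x$, so it equals $h_z$ for some $z$.

In case (II), put $H=\ker\lambda\subset V$ and $\kappa(y,v)=\lambda(y\circ v)$. Then
$$\Psi_y=\lambda\w(\varphi(x)\kappa_y-\lambda(y)\varphi).$$
For $y\in H$, identity \eqref{B} says that $\lambda\w\tau_y\w\kappa_y=0$. Since $\tau$ has rank $m-1\ge2$ on $H$, it follows that $\kappa=c\tau$ on $H\times H$ for a constant $c$. So there is $\psi\in H^*$ with
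$$\varphi(x)\kappa_y-\lambda(y)\varphi=c\varphi(x)\tau_y+\lambda(y)\psi\quad\text{on }H,\text{ for all }y\in V.$$
Evaluation at $x$ gives $\psi(x)=0$. Choose $z$ with $\lambda(z)=-c\varphi(x)$ and $\tau_z|_H=\psi$.
\end{proof}

\section{The algebras with no weak Lefschetz element.}\label{noWLP}

For $n=4$, the next result is the theorem of Kustin \cite{K} on which \cite{EK} relies. In characteristic zero it goes back to Perazzo; see \cite{GR}. Put
$$\alpha_0=X_4X_2X_3+X_5X_1X_3+X_6X_1X_2.$$

\begin{proposition}\label{list}
Suppose that $4\le n\le6$ and that $A$ has no weak Lefschetz element. Then either
\begin{enumerate}[\rm(a)]
\item $n\ge5$, and $V$ has a three-dimensional subspace $W$ with $W^2=0$ and $\dim WV=2$,
\end{enumerate}
or else $\chr\kk=2$ and, in some basis, $\Phi$ is one of the following forms:
\begin{enumerate}[\rm(a)]\setcounter{enumi}{1}
\item $X_1X_2X_3+G(X_4,\dots,X_n)$;
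\item $\alpha_0+G(X_1,X_2,X_3)$;
\item $X_1(X_2X_3+X_4X_5)$ or $X_1(X_2X_3+X_4X_5)+X_6^{(3)}$;
\item $\alpha_0+X_4^{(3)}$ or $X_1X_2X_3+X_4X_5X_6+(X_1+X_4)^{(3)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
A linear space of maps of rank at most one has a common kernel or a common image. Consequently:
\begin{equation}\label{pencil}
\text{symmetric forms $h,h'$ with $h_v\w h'_v=0$ for all $v$ are linearly dependent.}
\end{equation}
In particular, multiplication by a general $x$ is injective on any given plane in $V$.

Let $x$ range over the open set where $\Phi_x$ has maximal rank. Let $Z$ be the closure of the union of the spaces $\ker\Phi_x$, and let $W$ be the span of $Z$. The cone $Z$ is irreducible, and $\dim W\ge3$ by \eqref{pencil}. Take $y\in\ker\Phi_x$ and a complement $V'$ of $\ker\Phi_x$. The determinant of $\Phi_{x+\epsilon v}$ on $V'\oplus\kk y$ is identically zero, and its term of degree one in $\epsilon$ is a nonzero multiple of $\Phi(v,y,y)$. Thus $y^2=0$ on $Z$.

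\emph{Step 1. If $\chr\kk\ne2$, then $W^2=0$.}
Let $r$ be the rank of $\Phi_y$ for general $y\in Z$. The pairs $(x,y)$ with $y\in\ker\Phi_x$ form a variety of dimension at least $n+1$, so $n+1\le\dim Z+n-r$. Differentiating $y^2=0$ gives $\dim Z\le n-r$. Hence $r\le2$.

Suppose that $W^2\ne0$. For general $y,y'\in Z$, the product $yy'$ is a nonzero element of $yV\cap y'V$. This is impossible for $r=1$, because independent symmetric forms of rank one have different images. So the spaces $yV$ are planes which meet pairwise. Either they lie in a three-dimensional space $\Lambda$, or their general intersection is a fixed line. In the second case $\dim W^2=1$. In the first case the product on $W$ factors through $W/(W\cap\Lambda^\perp)$, which has dimension at most three. The image of $Z$ is irreducible, spans this quotient, and lies on $\dim W^2$ independent quadrics. So again $\dim W^2=1$.

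Write $\Phi(w,w',v)=\theta(w,w')\lambda(v)$ for $w,w'\in W$. If $\lambda(x)\ne0$, then $\ker\Phi_x$ lies in the radical of $\theta$. As $Z$ spans $W$, we get $\theta=0$, a contradiction.

\emph{Step 2. If $\chr\kk=2$ and $\dim W\ge n-1$, then one of {\rm(b)--(e)} holds.}
Squaring is additive, so $w^2=0$ for all $w\in W$. If $V=W\oplus\kk v$, then $x^2$ is a nonzero multiple of $v^2$ for general $x$, and $x^2$ annihilates $\ker\Phi_x$. So $v^2\in W^\perp$. Thus $\Phi=\alpha+\xi^{(3)}$, with $\alpha$ alternating and $\xi\in V^*$; the same holds, with $\xi=0$, if $W=V$.

In at most six variables over an algebraically closed field, a nonzero alternating $3$-form is equivalent to one of
$$X_1X_2X_3,\qquad X_1(X_2X_3+X_4X_5),\qquad X_1X_2X_3+X_4X_5X_6,\qquad\alpha_0;$$
see \cite{CH}. The first form gives (b). The second gives (d): if $n=5$ and $\xi\neq0$, then the radical of a general $\alpha_x$ is $\kk x$, and $\Phi_x$ is nondegenerate. The third gives (b) or (e), by the action of $\mathrm{SL}_3\times\mathrm{SL}_3$. The form $\alpha_0$ is fixed by $\mathrm{SL}_3$, acting simultaneously on $X_1,X_2,X_3$ and $X_4,X_5,X_6$. It is also fixed by the substitutions $X_{3+i}\mapsto X_{3+i}+\sum_{j\le3}c_{ij}X_j$ with $\tr(c_{ij})=0$. So it gives (c) or (e).

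\emph{Step 3. If $\chr\kk=2$ and $\dim W\le n-2$, then {\rm(b)} holds or $W^2=0$.}
Here $\dim W$ is $3$ or $4$. The form $\Phi_x|_W$ is alternating, and its radical contains $\ker\Phi_x$.

Suppose that $\Phi|_W\ne0$. Choose $W_1\subseteq W$ of dimension three on which $\Phi=X_1X_2X_3$, and put $V'=(W_1^2)^\perp$. Then $V=W_1\oplus V'$. Write a general $x$ as $w+v'$. If $W=W_1$, then $\ker\Phi_x=\kk w$, so $v'w=0$ and (b) holds. Otherwise $W=W_1\oplus\kk e$ with $e\in V'$. The Pfaffian of $\Phi_x|_W$ is $\Phi(v',e,w)$, and it vanishes. So $eW=0$ and $\ker\Phi_x\subseteq\langle w,e\rangle$. Hence $v'w$ and $v'e$ are dependent. By \eqref{pencil}, $\Phi_w=c(w)\Phi_e$ on $V'$ for a linear form $c$. Replace $W_1$ by $\{w-c(w)e\}$ to obtain (b).

Suppose that $\Phi|_W=0$ but $W^2\ne0$. The form $\Phi_x|_W$ depends only on $x$ modulo $W$, and it is nonzero for general $x$. If $\dim W=4$, these forms span a space of decomposable $2$-forms of dimension at most two. They have a common factor, which vanishes on $Z$; this is impossible. If $\dim W=3$, then the radical is spanned by $\phi(x)$, where $\phi:V\to W$ is a linear surjection with $\phi(W)=0$. Polarizing $x\phi(x)=0$ gives $w\phi(x)=0$ for $w\in W$. So $W^2=0$, a contradiction.

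\emph{Step 4. If $W^2=0$, then {\rm(a)} or {\rm(c)} holds.}
The space $W$ embeds in the symmetric forms on $V/W$. So $\dim W=3$, $n\ge5$, and $\dim WV\ge2$. If $n=5$, then (a) holds. Let $n=6$. Multiplication by $x$ from $W$ to $(V/W)^*$ is a $3\times3$ matrix of linear forms on $V/W$, and it has rank two by \eqref{pencil}. Its adjugate is $y(x)\otimes c(x)$, where $y(x)$ is a nonconstant polynomial vector which spans $\ker\Phi_x$. If $y$ has degree two, then $c$ is a constant vector of $V/W$ which annihilates $WV$, and (a) holds. Otherwise $y:V/W\to W$ is a linear isomorphism. The nonzero trilinear form $\Phi(y(u),v,v')$ is alternating in $u,v$ and symmetric in $v,v'$. So $\chr\kk=2$, this form is a determinant, and (c) holds.
\end{proof}

\begin{proposition}\label{nobetti}
The algebras of Proposition~{\rm\ref{list}} have the following pairs $(a,b)$.
\begin{enumerate}[\rm(a)]
\item $(4,15)$ if $n=5$, and $(5,24)$ if $n=6$.
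\item $(1,6)$ if $n=4$; $(2,11)$ if $n=5$; and $(1,12)$ or $(3,18)$ if $n=6$.
\item $(1,12)$.
\item $(0,9)$ and $(1,14)$, respectively.
\item $a=0$ and $b\le9$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a graded $P$-module $M$, put $\ell_M=\sum_i\dim\Tor_i^P(M,\kk)_{i+1}t^i$.

(a) The ideal $Q=WA$ has Hilbert function $(0,3,2,1)$ and is annihilated by $(WV)^\perp$. It is a shift of the canonical module of $\kk[u,v]/(u,v)^3$, where $u,v$ is a basis of $V/(WV)^\perp$. Hence $\ell_Q=(3+4t)(1+t)^{n-2}$ and $\Tor_i(Q,\kk)_{i+2}=0$. The long exact sequence of $\Tor$ gives
$$\ell_A=\ell_Q-(3+3t+t^2)+\ell_{A/Q}.$$
If $n=5$, then $A/Q$ has no quadratic relations in $\Sym(V/W)$, so $\ell_{A/Q}=0$. If $n=6$, it has two. They vanish in $\kk[u,v]$, so they share a linear factor, and $\ell_{A/Q}=(2t+t^2)(1+t)^3$. Read $a$ and $b$ from the coefficients of $t^{n-1}$ and $t^{n-2}$.

(b) and (d) The first algebra in (d) is the tensor product of $\kk[u_1]/(u_1^2)$ and a Gorenstein algebra with Hilbert function $(1,4,1)$; so $(a,b)=(0,9)$. Observation~\ref{sum} gives the rest.

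(c) Let $Q=(u_4,u_5,u_6)A$ and $B=\kk[u_1,u_2,u_3]/(u_1^2,u_2^2,u_3^2)$. In degrees at most two, $Q$ agrees with the maximal ideal of $B$ and $A/Q$ agrees with $B$. So, coefficientwise,
$$\ell_A\le\ell_Q+\ell_{A/Q}=(3+6t+t^2)(1+t)^3+3t(1+t)^3.$$
Thus $a\le1$ and $b\le12$. On the other hand, $\Phi$ is the limit, as $\epsilon\to0$, of
$$\epsilon^{-1}(X_1+\epsilon X_4)(X_2+\epsilon X_5)(X_3+\epsilon X_6)+(G-\epsilon^{-1}X_1X_2X_3).$$
So $a\ge1$ and $b\ge12$ by Observation~\ref{sum}.

(e) The second form comes from the dense orbit of pairs $(\alpha,\xi)$. By semicontinuity it suffices to treat the first. A cochain $\sum\mu_i\otimes u_i$ of \ref{koszul} is a cycle exactly when the following equations hold in $\bw V^*$:
\begin{align*}
&(1)\ \ X_1\mu_2=X_2\mu_1,\quad X_1\mu_3=X_3\mu_1;\qquad\qquad(2)\ \ X_4\mu_4=X_2\mu_3+X_3\mu_2;\\
&(3)\ \ X_1\mu_5=X_4\mu_2+X_2\mu_4+X_5\mu_1,\quad X_1\mu_6=X_4\mu_3+X_3\mu_4+X_6\mu_1;\\
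&(4)\ \ X_3\mu_5+X_2\mu_6=X_5\mu_3+X_6\mu_2.
\end{align*}
The boundaries are given by $\mu_i=X_i\theta$.

Let $j=1$. By (1), we may subtract a boundary and assume that $\mu_1=0$ and $\mu_2,\mu_3\in\kk X_1$. Then (2) gives $\mu_2=\mu_3=0$ and $\mu_4\in\kk X_4$. Next, (3) gives $\mu_4=0$ and $\mu_5,\mu_6\in\kk X_1$. Finally, (4) gives $\mu_5=\mu_6=0$. So $a=0$.

Let $j=2$. By (1), we may assume that $\mu_1=cX_2X_3$ and that $X_1$ divides $\mu_2$ and $\mu_3$. Modulo $X_1$, equation (2) shows that $X_4$ divides $\mu_4$, and then (3) shows that $c=0$ and $\mu_4\equiv0$. So $\mu_i=X_1\pi_i$ for $i=2,3,4$, with $\pi_i$ free of $X_1$. By (2), $X_4\pi_4+X_2\pi_3+X_3\pi_2=0$. This equation has a six-dimensional space of solutions. If $\pi_2=\pi_3=\pi_4=0$, then $\mu_5=X_1\pi_5$ and $\mu_6=X_1\pi_6$ with $X_3\pi_5+X_2\pi_6=0$. This leaves three more dimensions. So $b\le9$.
\end{proof}

\section{The matrix $T$.}\label{secT}

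Let $R$ be a curvature tensor on a space $U$ of dimension four, and put $E=\bw^2U$. A volume form gives the nondegenerate symmetric form $\langle\alpha,\alpha'\rangle=\alpha\w\alpha'$ on $E$. Define $T\in\End E$ by $R(\alpha,\alpha')=\langle T\alpha,\alpha'\rangle$. The cyclic identity gives $\tr T=0$. Let $\chi$ be the characteristic polynomial of $T$, and let $e(R)$ be the coefficient of $t^3$ in $\chi$.

\begin{lemma}\label{jordan}
Let $\dim U=4$ and $N(R)=0$.
\begin{enumerate}[\rm(a)]
\item If $\chr\kk=2$, then $\dim\C(R)-1\in\{1,3,5,7,9\}$.
\item If $\chr\kk\ne2$ and $e(R)=0$, then $\dim\C(R)-1\in\{0,3,5,6,7,9\}$. The value $7$ occurs only if $R$ has rank two.
\end{enumerate}
\end{lemma}

\begin{proof}
Proposition~\ref{flag} gives $1\le\dim\C(R)\le10$.

(a) The space $\C(R)$ is the radical of the bilinear form
$$(\nu,\nu')\mapsto\sum_{\sigma\in S_4,\ \sigma1<\sigma2}\operatorname{sgn}(\sigma)\,R(u_{\sigma1},u_{\sigma2};\nu u_{\sigma3},\nu'u_{\sigma4})$$
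on the $16$-dimensional space $\End U$. When $\nu=\nu'$, the terms are equal in pairs. So the form is alternating, and $\dim\C(R)$ is even.

(b) Let $D_\nu$ be the derivation of $E$ induced by $\nu$. With $\alpha=u\w v$ and $\alpha'=w\w z$, the cyclic identity gives
$$\rho_R(\nu)(u,v,w;z)-\rho_R(\nu)(u,v,z;w)=R(\alpha,D_\nu\alpha')-R(D_\nu\alpha,\alpha').$$
A form which is skew in $v,w$ and symmetric in $w,z$ is zero. So $\nu\in\C(R)$ exactly when the right side vanishes. The map $\nu\mapsto\langle D_\nu-,-\rangle$ identifies the endomorphisms of trace zero with the alternating forms on $E$; this is the isomorphism $\mathfrak{sl}_4\cong\mathfrak{so}_6$. Thus $\dim\C(R)-1$ is the dimension of the space of alternating forms $\theta$ on $E$ with
$$\theta(T\alpha,\alpha')+\theta(\alpha,T\alpha')=0.$$
This dimension depends only on the Jordan form of $T$. Two different blocks of sizes $r,s$ whose eigenvalues add to zero contribute $\min(r,s)$, and a nilpotent block of size $r$ contributes $\lfloor r/2\rfloor$.

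By hypothesis, $\chi(t)-\chi(-t)=ct$ for a constant $c$. If $c\ne0$, then there is no contribution. If $c=0$, then $E$ is a direct sum of pieces $E_\lambda+E_{-\lambda}$ of even dimension, where $E_\lambda$ is a generalized eigenspace.
\begin{itemize}
\item A piece of dimension two contributes $1$.
\item A piece of dimension four contributes $2$ or $4$, except that it contributes $6$ if $T$ is zero on it.
\item A piece of dimension six with $\lambda\neq0$ contributes $3$, $5$, $6$, or $9$.
\end{itemize}
If $T$ is nilpotent, then the total is
$$\begin{array}{c|ccccccccccc}
\text{blocks}&6&51&42&411&33&321&31^3&222&2211&21^4&1^6\\\hline
\text{total}&3&3&5&5&5&6&7&9&9&11&15
\end{array}\ .$$
In both of the cases with total $7$, the rank of $T$ is two.
\end{proof}

\begin{lemma}\label{e3}
Adopt Data~{\rm\ref{L}} with $n=5$. Then $e(R)=0$.
\end{lemma}

\begin{proof}
The assertion is an identity with integer coefficients in the entries of $\Phi$ and $1/\det g$. So we may take $\kk=\mathbb C$ and $\Phi$ general, and it suffices to prove that $\tr T^3=0$. The quintic $H(x)=\det\Phi_x$ is then squarefree, as it is for the sum of five cubes.

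Let $x$ vary, and use the volume form $\det(x,-,-,-,-)$ on $V/\kk x$. Replacing $x$ by $cx$ multiplies $R$ by $c^{-1}$ and $T$ by $c^{-2}$. So $f(x)=\tr T^3$ is homogeneous of degree $-6$, and it is regular where $H\ne0$.

Work over the discrete valuation ring of an irreducible factor of $H$. Diagonalize $g$ in a basis $y_0,\dots,y_4$, so that $c_0=g(y_0,y_0)$ is a uniformizer and the other $c_i=g(y_i,y_i)$ are units. Then
$$R=\sum_ic_i^{-1}\,\Phi_{y_i}\w\Phi_{y_i}.$$
Restrict to a complement of $x$ over this ring. We obtain $T=c_0^{-1}S+T_0$, where $S$ and $T_0$ are regular, both have trace zero, and $S$ is the operator of a tensor $h\w h$. Such an operator satisfies $S^2=\det h$, as one checks for diagonal $h$. Hence $\tr S^3=\tr S^2T_0=0$ and
$$f=3c_0^{-1}\tr ST_0^2+\tr T_0^3.$$
Thus $Hf$ has no poles. It is homogeneous of degree $-1$, so it is zero.
\end{proof}

\begin{lemma}\label{rank2}
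Adopt Data~{\rm\ref{L}} with $n=5$, $a=0$, and $\chr\kk\ne2$. Then $R$ does not have rank two.
\end{lemma}

\begin{proof}
Suppose that it does. By Observation~\ref{ideal}, it suffices to find a two-dimensional ideal of $(V,\circ)$. The wedge pairing is nonzero on the support of $R$, since otherwise $N(R)\ne0$. The cyclic identity leaves two possibilities. With $\eta=X_1\w X_2$, they are:
\begin{enumerate}[\rm(i)]
\item $R=c\,\eta\otimes\eta+c'\eta'\otimes\eta'$, where $\eta'=X_3\w X_4$ and $cc'\ne0$;
\item $R=\omega\otimes\eta+\eta\otimes\omega$, where $\omega$ is nondegenerate on $U$ and $\omega(u_3,u_4)=0$.
\end{enumerate}
Let $V_1=\langle x,u_3,u_4\rangle$. We claim that $\eta(w\circ y,y)=0$ for $w\in V_1$ and $y\in V$. In case (i), apply \eqref{B} to $u_1,u_2,w$. In case (ii), apply it to $u\in V$ and $w,w'\in V_1$ to get
$$\omega(u,w)\,\eta(w'\circ y,y)=\omega(u,w')\,\eta(w\circ y,y).$$
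The claim follows. It says that $L_w$ induces a scalar multiple of the projection $V\to V/V_1$. Hence $V_1=\kk x\oplus M$, with $M\circ V\subseteq V_1$.

In case (i), symmetry gives $V_1'=\langle x,u_1,u_2\rangle=\kk x\oplus M'$, with $M'\circ V\subseteq V_1'$. Thus $M\circ M'\subseteq\kk x$. For $u,u'\in M'$ and $w\in M$, we have $[L_u,L_w]=0$, so
$$u\circ(w\circ u')=w\circ(u\circ u').$$
The left side is in $M'$ and the right side is in $V_1$, so both are zero. It follows first that $M\circ M'=0$, and then that $M'\circ M'\subseteq M'$. So $M'$ is an ideal.

In case (ii), identity \eqref{B} for $u_1,u_2$, and $w\in M$ reads
$$\omega(w\circ y,y)=\omega(u_1,w)\,\eta(u_2\circ y,y)-\omega(u_2,w)\,\eta(u_1\circ y,y).$$
Polarize at $y\in M$ and $z\in V$ to obtain $\omega(w\circ y,z)=0$. So $M\circ M\subseteq\kk x$. For independent $w,w'\in M$, we have $w\circ(w'\circ y)=w'\circ(w\circ y)$; hence $M\circ M=0$. Finally, $R(v,w;y,-)=0$ for $v\in V$ and $w,y\in M$. So $w\circ(v\circ y)=v\circ(w\circ y)=0$, which forces $v\circ y\in M$. Thus $M$ is an ideal.
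\end{proof}

\begin{lemma}\label{six}
Adopt Data~{\rm\ref{L}} with $n=6$ and $a=1$. The tensor $\bar R$ on $U/N(R)$ satisfies $e(\bar R)=0$.
\end{lemma}

\begin{proof}
The preimage $S$ of $N(R)$ in $V$ consists of the elements $w$ for which $L_w$ commutes with every $L_u$. It is a two-dimensional associative subalgebra, and $\circ$ is $S$-bilinear. Write $S=\langle x,w\rangle$, with $w\circ w$ equal to $w$ or $0$. After replacing an idempotent $w$ by $x-w$ if necessary, the ideal $M=w\circ V$ has dimension at most three. Since $M\cap S=\kk w$, Observation~\ref{ideal} shows that $\dim M\ne2$.

If $\dim M=3$, then $V/S$ is a free $S$-module of rank two. The commutator $[L_u,L_v]$ is alternating and $S$-bilinear on it. So $R$ has rank at most two, and $e(\bar R)=0$.

If $\dim M=1$, then $w^\perp$ is an ideal complementary to $\kk x$. When $w$ is idempotent, $\bar R$ is the tensor of the five-dimensional algebra $w^\perp$, whose unit is $x-w$, and Lemma~\ref{e3} applies. When $w\circ w=0$, the forms $g$ and $\Phi$ induce a nondegenerate form $\bar g$ and a cubic $\bar\Phi$ on $w^\perp/\kk w=U/N(R)$. For $\epsilon\neq0$, the form $\epsilon^{-1}X_0^{(3)}+X_0\bar g+\bar\Phi$ in five variables has the tensor $\bar R+\epsilon\,\bar g\w\bar g$ at $u_0$. Apply Lemma~\ref{e3} and let $\epsilon\to0$.
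\end{proof}

\section{The proofs of the main theorems.}

The existence statements in both theorems are established in Section~\ref{ex}.

\begin{proof}[Proof of Theorem~{\rm\ref{gap}}]
Work first over $\overline\kk$. If there is a weak Lefschetz element, then Theorem~\ref{betti} and Propositions \ref{flag} and \ref{hyp} show that either (b) holds or
\begin{quote}
$(*)$\quad $b\le\binom n2-1$, and all linear syzygies of $I$ lie in $V\otimes J_2$ for a hyperplane $J_2\subset I_2$.
\end{quote}
If there is none, then Proposition~\ref{nobetti} shows that either (b) holds or $\Phi=X_1(X_2X_3+X_4X_5)$. This form satisfies $(*)$, because $b=9$ and the generator $u_1^2$ occurs in no linear syzygy.

The smallest subspace $J'\subseteq I_2$ such that $V\otimes J'$ contains the linear syzygies is defined over $\kk$. So $(*)$ descends to $\kk$. We now argue as in \cite[Section~13]{EK}. Let $J=(J_2)$ and choose $f\in I_2\setminus J_2$. Consider the $\binom n2-1$ Koszul relations between $f$ and a basis of $J_2$. Their coefficients of $f$ are independent, whereas the linear syzygies do not involve $f$. So these relations are part of a minimal generating set for the syzygies of $I$. By $(*)$, $b=\binom n2-1$, and these relations together with the linear syzygies generate all syzygies. Reading the coefficient of $f$ gives $J:f=J$. Thus $f$ is regular on $P/J$, and $P/J$ is Gorenstein of codimension $n-1$. This is (a).

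Conversely, if $I=J+(f)$ as in (a), then the same Koszul relations give $b\ge\binom n2-1$, so (b) fails.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
We may assume that $\kk$ is algebraically closed. By Proposition~\ref{nobetti}, we may also adopt Data~\ref{L}. Theorem~\ref{betti} and Observation~\ref{null} give $a\ne m-1$ and
$$b=ma+\dim\C(\bar R)-1.$$
If $m-a\le3$, this formula determines $b$ and gives the listed value. Three cases remain.

If $n=5$ and $a=0$, apply Lemmas \ref{jordan}, \ref{e3}, and \ref{rank2}. If $n=6$ and $a=1$, then $b=5+(\dim\C(\bar R)-1)$; apply Lemmas \ref{jordan} and \ref{six}. If $n=6$ and $a=0$, apply Theorem~\ref{gap}.
\end{proof}

\section{Forms which realize the tables.}\label{ex}

If $G$ is a nondegenerate quadric in $X_2,\dots,X_n$, then $X_1G$ has $(a,b)=(0,\binom n2-1)$. Observation~\ref{sum} produces $(1,12)$ for $n=6$. It also produces every other listed pair with $a>0$ from a form in one variable fewer, starting with the ternary forms $X_1X_2X_3$ and $X_1^{(3)}+X_2^{(3)}+X_3^{(3)}$. So it remains to treat $a=0$.

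Let $g$ be a nondegenerate symmetric form and $G$ be a cubic on $U=\langle u_1,\dots,u_m\rangle$. Put
$$\Phi=X_0^{(3)}+X_0g+G\quad\text{and}\quad x=u_0.$$
Define a product $*$ on $U$ by $g(u*v,-)=G(u,v,-)$. Then $R=g\w g+R_G$, where
$$R_G(u,v;y,z)=g(u*y,v*z)-g(u*z,v*y).$$
Every $g$-self-adjoint $\nu$ lies in $\C(g\w g)$. If $\eta=\lambda\w\lambda'$ and $\nu^*$ preserves $\langle\lambda,\lambda'\rangle$, then $\nu\in\C(\eta\otimes\eta)$. Write $\nu_{ij}=X_i(\nu u_j)$. In each example below one checks at once that $N(R)=0$. Except in Example~\ref{sharp}, the field is infinite.

\begin{example}\label{sharp}
Let $m\ge4$, and put
$$g=X_1X_4+X_2X_3+\sum_{i\ge5}X_i^{(2)},\qquad G=X_1^{(2)}X_3+X_2^{(3)}.$$
Then $R_G=\eta\otimes\eta$, with $\eta=X_1\w X_2$. The plane $\langle X_1,X_2\rangle$ is totally isotropic, so it imposes $2m-5$ conditions on a self-adjoint map to preserve it. Hence
$$\dim\C(R)\ge\tbinom{m+1}2-(2m-5)=\tbinom{m-1}2+4.$$
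A general $R(y,v)$ has rank four, so Proposition~\ref{flag}(III) applies. Thus $b=\binom{n-2}2+3$ for $n\ge6$; in particular, $b=9$ for $n=6$. For $n=5$, the list in Theorem~\ref{main} shows that $b=6$ if $\chr\kk\ne2$ and $b=7$ if $\chr\kk=2$.
\end{example}

\begin{example}\label{diag}
Let $g=\sum X_i^{(2)}$ and $G=\sum_{j\ge2}c_jX_1X_j^{(2)}$. Then $R$ is diagonal in the basis $u_i\w u_j$, with entries
$$r_{1j}=1-c_j^2\quad\text{and}\quad r_{ij}=1+c_ic_j\qquad(i,j\ge2).$$
So $\nu\in\C(R)$ exactly when
\begin{equation}\label{rij}
r_{jl}\nu_{ji}=r_{il}\nu_{ij}\quad\text{for all distinct }i,j,l.
\end{equation}
Let the $c_j$ be general, subject to some prescribed equalities among them. Fix $i<j$, and use the identity
$$(1-c^2)(1+c'c'')-(1-c'^2)(1+cc'')=(c'-c)(c+c'+c''+cc'c'')$$
to compute the minors of the system \eqref{rij}. The system has rank one if $i\ge2$ and $c_i=c_j$, or if $i=1$ and the $c_l$ with $l\ne j$ are all equal. Otherwise it has rank two. This gives the following values.
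$$\begin{array}{c|cc|cccc}
n&5&5&6&6&6&6\\
\text{equalities}&\text{none}&c_2=c_3&\text{none}&c_2=c_3&c_2=c_3,\ c_4=c_5&c_2=c_3=c_4\\\hline
b&3&5&4&5&6&8
\end{array}$$
\end{example}

\begin{example}
Take general $c_j$ in Example~\ref{diag}, so that $\C(R)$ consists of the diagonal matrices. Replace $G$ by $G+\epsilon G'$. The new tensor is $R_\epsilon=R+\epsilon R'+\epsilon^2R''$. The limit of $\C(R_\epsilon)$, as $\epsilon\to0$, consists of diagonal matrices $\nu$ for which
\begin{equation}\label{first}
\rho_{R'}(\nu)+\rho_R(\nu')=0\quad\text{for some }\nu'.
\end{equation}
Let $\epsilon$ be general.

For $m=4$, take $G'=X_2X_3X_4$. At $(u_1,u_2,u_3;u_4)$, the form $\rho_R(\nu')$ vanishes, while $\rho_{R'}(\nu)$ contains $\nu_{33}$ with coefficient $c_3-c_4$. So $b\le2$. By the list in Theorem~\ref{main}, $b=0$ if $\chr\kk\ne2$ and $b=1$ if $\chr\kk=2$.

For $m=5$, take $\Sigma\subseteq\{2,3,4,5\}$. For each $j\in\Sigma$, choose $l(j)\ne1,j$, and put $G'=\sum_{j\in\Sigma}X_jX_{l(j)}^{(2)}$. At $(u_1,u_j,u_l;u_l)$, equation \eqref{first} reads
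$$(\nu_{11}-\nu_{jj})(c_j-c_l)\,G'(u_j,u_l,u_l)+r_{jl}\nu'_{j1}-r_{1l}\nu'_{1j}=0.$$
For $j\in\Sigma$, the two indices $l\ne l(j)$ give $\nu'_{j1}=\nu'_{1j}=0$. The index $l(j)$ then gives $\nu_{jj}=\nu_{11}$. So $\dim\C(R_\epsilon)\le5-|\Sigma|$. On the other hand, if $l\notin\Sigma\cup\{1\}$, then every monomial of $\Phi$ has even degree in $X_l$. Hence $R_\epsilon(u,v;u_l,-)=0$ for $u,v\in\ker X_l$, and the projection onto $u_l$ lies in $\C(R_\epsilon)$. These projections and the identity show that $b=4-|\Sigma|$. This gives $b=0,1,2,3$ for $n=6$.
\end{example}

\begin{example}
The last pair is $(0,7)$ for $n=6$. Choose $c_2,c_3,c_4$ with distinct squares, and put
$$g=X_1X_5+\sum_{j=2}^4X_j^{(2)},\qquad G=\sum_{j=2}^4c_jX_1X_j^{(2)}.$$
Then $R_G=-\sum c_j^2\,\eta_j\otimes\eta_j$, with $\eta_j=X_1\w X_j$. Let $\nu\in\C(R)$ and $\varphi=\nu^*X_1$. For $l\in\{2,3,4\}$ and $u,v\in\ker X_l$, the equation $\rho_R(\nu)(u,v,u_l;u_l)=0$ reads
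$$g(v,\nu u)-g(u,\nu v)=c_l^2\,(\varphi\w X_1)(u,v).$$
Each pair $u_1,u_i$ lies in $\ker X_l$ for two values of $l$, so $\varphi\in\kk X_1$. Each pair of basis vectors lies in some $\ker X_l$, so $\nu$ is self-adjoint. These two conditions define a space of dimension $11$.

Now $\nu\in\C(R_G)$. Evaluation at $(u_i,u_j,u_1;u_1)$ gives $c_i^2\nu_{ij}=c_j^2\nu_{ji}$, so $\nu_{23}=\nu_{24}=\nu_{34}=0$. Conversely, if $\nu$ satisfies all of these conditions, then $\nu^*$ preserves each plane $\langle X_1,X_j\rangle$, and so $\nu\in\C(R)$. Thus $\dim\C(R)=8$ and $b=7$.
\end{example}

\end{document}
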